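\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Lh}{\widehat{L}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
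\DeclareMathOperator{\kei}{kei}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Asymptotics Beyond All Orders for Small Deviations\\[2pt]
in $L^2$-norm of Integrated Brownian Sheets}

\vspace{3ex}
{\sl ABSTRACT}
\end{center}

Fill and Torcaso expanded the log Laplace transform of the squared $L^2$-norm of
an integrated Brownian sheet up to a remainder smaller than every power, and
suggested an exponent for the decay of that remainder. We expand the remainder
to all exponential orders. Its first term is an explicit damped oscillation.
This proves the suggested exponent, shows that it is best possible, and gives the
exact constants. We deduce an approximation to the small-ball probability whose
relative error is exponentially small, and we find that error to lead order.

\medskip
{\small\noindent
\emph{AMS subject classifications.} Primary 60G15, 41A60; secondary 60E10, 44A15.

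\noindent\emph{} }

\section{Introduction}\label{S:intro}

Boldface letters stand for vectors with $d$ components, where $d\ge2$ is fixed.
Let $B$ be Brownian sheet on $[0,1]^d$ and let $0\le m_1\le\dots\le m_d$ be
integers. The \emph{$\mm$-integrated Brownian sheet} and its squared norm are
\[
X_\mm(\mathbf t):=\int_0^{t_1}\!\!\cdots\!\int_0^{t_d}\prod_{j=1}^d
\frac{(t_j-u_j)^{m_j}}{m_j!}\,B(d\uu),\qquad
V^2:=\int_{[0,1]^d}X_\mm^2(\mathbf t)\,d\mathbf t .
\]
Let $1/\kappa_{j,n}$, $n\ge1$, be the covariance eigenvalues of $m_j$-times
integrated Brownian motion, and put
$\kappa_\nn:=\kappa_{1,n_1}\cdots\kappa_{d,n_d}$. By the Karhunen--Lo\`eve
expansion, $V^2$ is distributed as $\sum_\nn Z_\nn^2/\kappa_\nn$ with independent
standard normal $Z_\nn$. The small-ball probability $\PP(V^2\le\eps)$ is
therefore governed by the large-$x$ behavior of
\begin{equation}\label{Ldef}
L(x):=-2\log\EE\,e^{-xV^2/2}=\sum_\nn\log(1+x/\kappa_\nn).
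\end{equation}
The following notation is used throughout:
\begin{equation}\label{notation}
p_j:=2m_j+2,\qquad q:=\sum_{j=1}^dp_j,\qquad w_j:=\frac{p_j}{q},\qquad
\tau\equiv\tau(x):=2q\left(\frac{x}{p_1^{p_1}\cdots p_d^{p_d}}\right)^{1/q}.
\end{equation}
Our starting point is the main theorem of \cite{FT}.

\begin{theorem}[Fill and Torcaso \cite{FT}, Theorem 3.10]\label{T:FT}
There is an explicitly computable finite linear combination $\Lh(x)$ of the
functions $x^{1/p_j}(\log x)^k$ such that the remainder $R(x):=L(x)-\Lh(x)$ is
$O(x^{-\Lambda})$ as $x\to\infty$, for every $\Lambda>0$.
\end{theorem}

In their Remark 3.11 those authors announce, with a sketch of proof, the bound
$\exp\{-cx^{1/(dp_d)}\}$ for the remainder. They also raise the possibility that
the exponent $1/(dp_d)$ can be improved to $1/q$.

In this paper we determine the remainder. Theorem~\ref{T:main} expands $R(x)$
with error $O(\exp\{-\Lambda|x|^{1/q}\})$ for every $\Lambda$, uniformly in any
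closed sector that avoids the negative axis. For real $x\to\infty$ its first term
gives
\begin{equation}\label{headline}
R(x)=\Ec(x)\,\bigl[\cos\Theta(x)+O(1/\tau)\bigr],
\end{equation}
where
\begin{equation}\label{ETheta}
\begin{split}
\Ec(x)&:=2\sqrt{w_1\cdots w_d}\,\Bigl(\frac{\tau}{2\pi}\Bigr)^{(d-1)/2}
\exp\Bigl\{-\tau\sin\frac\pi q\Bigr\},\\
\Theta(x)&:=\tau\cos\frac\pi q-(d-1)\Bigl(\frac{3\pi}4-\frac{\pi}{2q}\Bigr).
\end{split}
\end{equation}
Thus $1/q$ is the true exponent. We then carry this precision over to
$\PP(V^2\le\eps)$, obtaining a complete asymptotic expansion and, beyond it, the
first exponentially small correction (Theorems~\ref{T:powers}
and~\ref{T:smallball}). The results hold for a class of tensor products that also
contains the Brownian pillow and the Kiefer field.

Lead-order asymptotics for $\log\PP(V^2\le\eps)$ go back to Cs\'aki \cite{Csaki}
and Li \cite{Li}, and were extended to general tensor products by Karol', Nazarov,
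and Nikitin \cite{KNN}. Fill and Torcaso obtained the probability itself, up to a
factor $1+o(1)$, by combining Theorem~\ref{T:FT} with a theorem of Sytaja. The
closest later work known to us is that of Rozovsky \cite{R1,R2}, who found exact
asymptotics for $d=2$ and eigenvalues proportional to
$(n_1+a_1)^{-2c}(n_2+a_2)^{-2}$. For $c=1$, which includes the sheet, the pillow,
and the Kiefer field, his relative error is $O(\eps/|\log\eps|)$
\cite[(3.16)]{R1}. He allows arbitrary shifts $a_1,a_2>-1$, which we do not, but
he does not treat exponentially small terms. See \cite{NP} for a survey.

We take from \cite{FT} the factorization of the Mellin transform of $L$ and the
idea of letting the line of integration move with $x$. Extracting exponentially
small terms from Mellin--Barnes integrals is a classical technique \cite{PK}. Two
further steps make it work here. First, in place of eigenvalue estimates we use
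an expansion of each marginal determinant in complex exponentials, valid up to
any ray short of the negative axis. Second, a concavity argument picks out the
two dominant products of these exponentials.

Section~\ref{S:mellin} prepares the Mellin-transform tools.
Section~\ref{S:L} proves the main theorem, and Section~\ref{S:small} applies it to
small deviations. Powers and logarithms take their principal values. The letter
$K$ denotes constants that may change from line to line. Theorem numbers for
\cite{FT} refer to its arXiv version.

\section{Mellin transforms in sectors}\label{S:mellin}

\subsection{Rotation}

Write $S(\phi):=\{x\ne0:|\arg x|\le\phi\}$, and call
$\mathbb C\setminus(-\infty,0]$ the \emph{slit plane}. The symbol
$\int_{(\sigma)}$ denotes integration upward along the vertical line with real
part $\sigma$. The Mellin transform of $f$ is
$f^*(s):=\int_0^\infty f(x)x^{s-1}\,dx$; see \cite{FGD} for background.

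Let $0<\phi_1<\pi$. Suppose that $f$ is analytic in the slit plane and that, in
$S(\phi_1)$, it is $O(|x|^{-a})$ near $0$ and $O(|x|^{-b})$ near $\infty$. Then
Cauchy's theorem gives
\begin{equation}\label{rotate}
f^*(s)=e^{i\phi s}\int_0^\infty f(ye^{i\phi})\,y^{s-1}\,dy
\qquad(a<\Re s<b,\ |\phi|\le\phi_1).
\end{equation}
We say that a function $f$ analytic in the slit plane has \emph{rate} $g>0$,
relative to $p$ and $\phi_1$, if
\[
|f(x)|\le K|x|^{-1/p}\exp\{-2g|x|^{1/p}\}\qquad\text{for all }x\in S(\phi_1).
\]

\subsection{A product estimate}

We shall meet the multilinear expression
\begin{equation}\label{Tdef}
\Tc[f_1,\dots,f_d](x):=\frac1{2\pi i}\int_{(\sigma)}
\Bigl(\frac{s\sin\pi s}{\pi}\Bigr)^{d-1}\prod_{j=1}^df_j^*(s)\;x^{-s}\,ds,
\qquad\sigma\ge1 .
\end{equation}

\begin{lemma}\label{L:product}
Let $0<\phi_0,\phi_1<\pi$ satisfy $\eta:=d\phi_1-(d-1)\pi-\phi_0>0$. Suppose that
each $f_j$ has rate $g_j$ relative to $p_j$ and $\phi_1$, and put
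$\bar g:=\prod_jg_j^{w_j}$. For $x\in S(\phi_0)$ the integral \eqref{Tdef}
converges absolutely and does not depend on $\sigma$. As $x\to\infty$ in
$S(\phi_0)$ it is $O(|\tau|^{d-1}e^{-\bar g|\tau|})$.
\end{lemma}

\begin{proof}
Use \eqref{rotate} with $\phi=\pm\phi_1$, the sign being that of $\Im s$. By
Stirling's formula, uniformly for $\sigma=\Re s\ge1$,
\[
|f_j^*(s)|\le Ke^{-\phi_1|\Im s|}\,\Gamma(p_j\sigma-1)(2g_j)^{-p_j\sigma}
\le Ke^{-\phi_1|\Im s|}\Bigl(\frac{p_j\sigma}{2eg_j}\Bigr)^{p_j\sigma}.
\]
We also have $|\sin\pi s|\le e^{\pi|\Im s|}$ and
$|x^{-s}|\le|x|^{-\sigma}e^{\phi_0|\Im s|}$, and \eqref{notation} gives
\begin{equation}\label{tauq}
2^qx=\tau^q\prod_jw_j^{p_j}.
\end{equation}
So the integrand is at most
$K|s|^{d-1}e^{-\eta|\Im s|}\,[q\sigma/(e\bar g|\tau|)]^{q\sigma}$ in modulus. This
proves convergence and permits shifting the line. Now choose
$q\sigma=\bar g|\tau|$.
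\end{proof}

\subsection{The kernel}

Let $Y_1,\dots,Y_d$ be independent standard exponential random variables, and put
\[
\Phi(\zeta):=\PP\Bigl(\prod_{j=1}^d(Y_j/w_j)^{w_j}>\zeta\Bigr),\qquad\zeta>0 .
\]
This is a Fox $H$-function, so the following lemma is classical (cf.\ \cite{PK}).
We include a short proof.

\begin{lemma}\label{L:Phi}
The function $\Phi$ extends analytically to $\Re\zeta>0$, where
\begin{equation}\label{PhiMB}
\Phi(\zeta)=\frac1{2\pi i}\int_{(\sigma)}\prod_{j=1}^d
\bigl[\Gamma(1+w_ju)\,w_j^{-w_ju}\bigr]\,\zeta^{-u}\,\frac{du}{u}\qquad(\sigma>0).
\end{equation}
As $\zeta\to\infty$ in any sector $S(\phi)$ with $\phi<\pi/2$, it has a complete
asymptotic expansion
\begin{equation}\label{Phiasy}
\Phi(\zeta)\sim\sqrt{w_1\cdots w_d}\,(2\pi\zeta)^{(d-1)/2}e^{-\zeta}
\bigl(1+a_1\zeta^{-1}+a_2\zeta^{-2}+\cdots\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The product in \eqref{PhiMB} is the $u$th moment of $\prod_j(Y_j/w_j)^{w_j}$. So
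for $\zeta>0$ the formula is Mellin inversion. By Stirling's formula the integral
is analytic for $\Re\zeta>0$.

The sum $\sum_jY_j$ has a Gamma$(d)$ distribution and is independent of
$\mathbf Y/\sum_jY_j$, which is uniform on the simplex
$\{u_j>0,\ \sum_ju_j=1\}$. With $G(\uu):=\prod_j(w_j/u_j)^{w_j}$ we get
\[
\Phi(\zeta)=(d-1)!\int e^{-\zeta G(\uu)}\sum_{k=0}^{d-1}
\frac{(\zeta G(\uu))^k}{k!}\,du_1\cdots du_{d-1},
\]
first for $\zeta>0$ and then, by analyticity, for $\Re\zeta>0$. The function $G$
tends to infinity at the boundary of the simplex. By the arithmetic--geometric
mean inequality its minimum is $1$, attained only at $\uu=\ww$. Near that point
$G=1+\frac12\sum_j(u_j-w_j)^2/w_j+O(|\uu-\ww|^3)$, so its Hessian in
$u_1,\dots,u_{d-1}$ has determinant $1/(w_1\cdots w_d)$. Laplace's method, which
is uniform in $S(\phi)$ because $G$ is real, yields \eqref{Phiasy}. The lead term
comes from $k=d-1$.
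\end{proof}

For $|\arg\zeta|<\pi/2-(d-1)\pi/q$ define
\begin{equation}\label{Psidef}
\Psi(\zeta):=(2\pi i)^{1-d}\sum_{k=0}^{d-1}(-1)^k\binom{d-1}{k}
\Phi\bigl(\zeta e^{i\pi(2k-d+1)/q}\bigr).
\end{equation}
We abbreviate $\mu_1^{w_1}\cdots\mu_d^{w_d}$ to $\bmu^\ww$.

\begin{lemma}\label{L:kernel}
Let $f_j(x)=\exp\{-2\mu_jx^{1/p_j}\}$, where $\mu_j\neq0$ and
$|\arg\mu_j|\le\pi/2-\pi/p_j$. Then
$\Tc[f_1,\dots,f_d](x)=\Psi(\tau\bmu^\ww)$ throughout the slit plane.
\end{lemma}

\begin{proof}
Since $|\arg\bmu^\ww|\le\pi/2-d\pi/q$ and $|\arg\tau|<\pi/q$, the right side is
defined. We have $f_j^*(s)=p_j\Gamma(p_js)(2\mu_j)^{-p_js}$. With $u=qs$,
identity \eqref{tauq} gives
\[
s^{d-1}\prod_jf_j^*(s)\,x^{-s}\,ds
=\prod_j\bigl[\Gamma(1+w_ju)w_j^{-w_ju}\bigr](\tau\bmu^\ww)^{-u}\,\frac{du}u .
\]
Expand $(\sin\pi s/\pi)^{d-1}$ as
$(2\pi i)^{1-d}\sum_k(-1)^k\binom{d-1}ke^{-i\pi(2k-d+1)u/q}$ and apply
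\eqref{PhiMB} to each term.
\end{proof}

\section{Expansion of the log Laplace transform beyond all orders}\label{S:L}

\subsection{The one-dimensional case}\label{S:1d}

Fix an integer $m\ge0$ and put $p:=2m+2$. Let
\[
\rho_a:=\exp\{i\pi(2a-m)/p\},\qquad a=0,\dots,m .
\]
These are the solutions of $u^p=(-1)^m$ in the right half-plane, and their sum is
$\csc(\pi/p)$. Let $\Mc_m$ be the set of all numbers
\begin{equation}\label{Mdef}
\mu=\tfrac12(\rho_{a_1}+\dots+\rho_{a_n}),\qquad n\ge2,
\end{equation}
repetitions being allowed. This set is closed under addition and lies in the
sector $|\arg\mu|\le\pi/2-\pi/p$. Since $\Re\rho_a\ge\sin(\pi/p)$, its bounded
subsets are finite.

For $|\phi|<\pi$ we have $\Re(\rho_ae^{i\phi/p})\ge\sin((\pi-|\phi|)/p)$. Equality
requires $a=m$ if $\phi>0$, and $a=0$ if $\phi<0$. Hence
\begin{equation}\label{Mineq}
\Re(\mu e^{i\phi/p})\ge\sin\frac{\pi-|\phi|}{p}\qquad(\mu\in\Mc_m,\ |\phi|<\pi).
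\end{equation}
If $\phi>0$, equality in \eqref{Mineq} forces $n=2$ and $a_1=a_2=m$ in
\eqref{Mdef}; if $\phi<0$, it forces $n=2$ and $a_1=a_2=0$. In particular, each of
$\rho_0$ and $\rho_m$ has just one representation \eqref{Mdef}.

\begin{definition}\label{D:adm}
A positive sequence $(\kappa_n)$ with $\sum_n1/\kappa_n<\infty$ is
\emph{admissible of order $m$ and sign $\varsigma\in\{1,-1\}$} if, for $z>0$,
\begin{equation}\label{adm}
\prod_{n}\Bigl(1+\frac{z^p}{\kappa_n}\Bigr)=Cz^{-\beta}e^{z\csc(\pi/p)}\Delta(z),
\qquad\Delta(z)=1+\sum_{\mu\in\Mc_m}\alpha(\mu)e^{-2\mu z}.
\end{equation}
Here $C>0$, $\beta\ge0$ is an integer, only finitely many $\alpha(\mu)$ are
nonzero, and $\alpha(\rho_0)=\alpha(\rho_m)=\varsigma$.
\end{definition}

By analyticity, \eqref{adm} then holds for every complex $z\ne0$.

\begin{lemma}\label{L:IBM}
The reciprocal covariance eigenvalues of $m$-times integrated Brownian motion are
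admissible of order $m$ and sign $1$, with $\beta=0$.
\end{lemma}

\begin{proof}
We use the formula of Gao, Hannig, Lee, and Torcaso \cite[Theorem 6]{GHLT}, in the
form given in \cite[Lemma 3.1]{FT} with the rows multiplied by constants of
modulus one. It states that for $z>0$ the product in \eqref{adm} equals
$p^{-(m+1)}|\det N|$. The $p\times p$ matrix $N$ has columns indexed by the
numbers $u=\pm\rho_a$. Its entry in row $k$ is $u^k$ for $0\le k\le m$, and
$u^ke^{uz}$ for $m<k<p$.

Introduce the matrices $W:=(\rho_a^k)_{0\le k,a\le m}$, $J:=\diag((-1)^k)$,
$D:=\diag(\rho_a^{m+1})$, $E:=\diag(e^{-\rho_az})$, and $T:=W^{-1}JW$. Listing the
columns $-\rho_a$ first, we have
\[
N=\begin{pmatrix}W&0\\0&W\end{pmatrix}
\begin{pmatrix}T&I\\(-1)^{m+1}TDE&DE^{-1}\end{pmatrix}.
\]
Since $T^2=I$, taking a Schur complement gives
\[
|\det N|=|\det W|^2e^{z\csc(\pi/p)}|\Delta(z)|,\qquad
\Delta(z):=\det\bigl(I+(-1)^mET'ET\bigr),
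\]
where $T':=D^{-1}TD$. (This is a finite-dimensional analogue of the
Geronimo--Case--Borodin--Okounkov formula \cite{BO}.) Lagrange interpolation and
the identity $\rho_a^{m+1}=(-1)^a(-i)^m$ give
\[
T_{ab}=\prod_{c\ne a}\frac{-\rho_b-\rho_c}{\rho_a-\rho_c},\qquad
T'_{ab}=(-1)^{a+b}T_{ab}.
\]
Complex conjugation acts on $E$, $T$, and $T'$ as the relabeling $a\mapsto m-a$.
So $\Delta(z)$ is real for $z>0$. It has no positive zeros and tends to $1$ as
$z\to\infty$, whence $|\Delta|=\Delta$.

Expanding in principal minors and using the Cauchy--Binet formula, we find
\[
\Delta(z)=\sum_{|A|=|A'|}(-1)^{m|A|}\det T'_{A,A'}\,\det T_{A',A}\,
\exp\Bigl\{-z\sum_{a\in A}\rho_a-z\sum_{a\in A'}\rho_a\Bigr\},
\]
where $A,A'\subseteq\{0,\dots,m\}$. This has the form required in \eqref{adm}.
Only $A=A'=\{m\}$ contributes to $\alpha(\rho_m)$, so
$\alpha(\rho_m)=(-1)^mT_{mm}^2$. Finally,
\[
T_{mm}=\prod_{k=1}^mi\cot(k\pi/p)=i^m,
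\]
because the cotangents with indices $k$ and $m+1-k$ are reciprocal. Thus
$\alpha(\rho_m)=1$, and $\alpha(\rho_0)=1$ by conjugation.
\end{proof}

\begin{remark}\label{R:other}
For $\kappa_n=[(n-\frac12)\pi]^p$ the product in \eqref{adm} is
$\prod_a\cosh(\rho_az)$, and for $\kappa_n=(n\pi)^p$ it is
$\prod_a[\sinh(\rho_az)/(\rho_az)]$. These sequences are therefore admissible,
with signs $1$ and $-1$ respectively. The second, with $m=0$, belongs to the
Brownian bridge.
\end{remark}

Now let $(\kappa_n)$ be any admissible sequence. The functions
\[
\ell(x):=\sum_n\log(1+x/\kappa_n),\qquad
r(x):=\ell(x)-\csc(\pi/p)\,x^{1/p}+\frac\beta p\log x-\log C
\]
are analytic in the slit plane, and $e^{r(x)}=\Delta(x^{1/p})$. Define numbers
$b(\mu)$ by substituting $\Delta-1$ into the power series for the logarithm:
\begin{equation}\label{bdef}
\log\Delta(z)=\sum_{\mu\in\Mc_m}b(\mu)e^{-2\mu z}.
\end{equation}
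Each $b(\mu)$ is a finite sum. Neither $\rho_0$ nor $\rho_m$ is a sum of two
elements of $\Mc_m$, so $b(\rho_0)=b(\rho_m)=\varsigma$. For $M\ge1$ put
\[
r^M(x):=\sum_{|\mu|\le M}b(\mu)\exp\{-2\mu x^{1/p}\}.
\]

\begin{lemma}\label{L:rates}
Let $0<\phi_1<\pi$ and $g:=\frac12\sin((\pi-\phi_1)/p)$. Relative to $p$ and
$\phi_1$, the function $r^M$ has rate $g$ and the function $r-r^M$ has rate $gM$.
\end{lemma}

\begin{proof}
Let $x\in S(\phi_1)$ and $z=x^{1/p}$. By \eqref{Mineq} and the bound on
$\arg\mu$,
\[
|e^{-2\mu z}|\le\exp\{-4g|z|\max(1,|\mu|)\}.
\]
This proves the first assertion. Choose $z_0$ so large that
$\sum|\alpha(\mu)|e^{-4gz_0\Re\mu}\le\frac12$. Since $\Re\mu$ is additive,
comparison with the series for $-\log(1-u)$ gives
$\sum|b(\mu)|e^{-4gz_0\Re\mu}\le\log2$. For $|z|\ge z_0$ the series \eqref{bdef}
thus converges absolutely to a continuous logarithm of $\Delta(z)$. That logarithm
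equals $r(x)$ for real $x$, and so it does throughout the connected region in
question. Hence
\[
|r(x)-r^M(x)|\le(\log2)\exp\{-4gM(|z|-z_0)\}\qquad(|z|\ge z_0).
\]
For $|z|\le z_0$ we have $r(x)-r^M(x)=O(1+|\log|z||)=O(1/|z|)$. These two bounds
give the second assertion.
\end{proof}

\begin{lemma}\label{L:cont}
The transform $\ell^*(s)$ converges for $-1<\Re s<-1/p$ and continues
meromorphically to $\Re s>-1$. Its only poles are a simple one at $-1/p$, with
residue $-\csc(\pi/p)$, and one at $0$ of order at most two (at most one if
$\beta=0$). For $\Re s>0$ we have $\ell^*(s)=r^*(s)$. For every $\phi_1<\pi$ we
have $\ell^*(s)=O(e^{-\phi_1|\Im s|})$ as $|\Im s|\to\infty$, uniformly for
$\Re s$ in compact subsets of $(-1,\infty)$.
\end{lemma}

\begin{proof}
In $S(\phi_1)$ the function $\ell$ is $O(|x|)$ near $0$ and, by
Lemma~\ref{L:rates}, $O(|x|^{1/p})$ near $\infty$. Splitting the integral at $1$
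gives
\[
\ell^*(s)=\int_0^1\ell(x)x^{s-1}dx+\int_1^\infty r(x)x^{s-1}dx
-\frac{\csc(\pi/p)}{s+1/p}-\frac{\beta}{ps^2}-\frac{\log C}{s},
\]
which provides the continuation. For $\Re s>0$ the last three terms equal
$\int_0^1(r-\ell)(x)\,x^{s-1}dx$, so that $\ell^*=r^*$. Now split the integral in
\eqref{rotate} in the same way, with $f=\ell$ and $\phi=\pm\phi_1$. This shows
that $e^{\mp i\phi_1s}\ell^*(s)$ is bounded for $|\Im s|\ge1$ and $\Re s$ in a
compact subset of $(-1,\infty)$.
\end{proof}

\subsection{The $d$-dimensional case: the remainder as an integral}

From here on, $(\kappa_{j,n})_{n\geq1}$ may be any admissible sequence of order
$m_j$ and sign $\varsigma_j$, for $j=1,\dots,d$. We attach the subscript $j$ to
the objects of Section~\ref{S:1d}, take $V^2=\sum_\nn Z_\nn^2/\kappa_\nn$, and put
$\varsigma:=\varsigma_1\cdots\varsigma_d$. By Lemma~\ref{L:IBM} this covers
$X_\mm$, with $\varsigma=1$.

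The Mellin transform of $\log(1+x/\kappa)$ is $\pi\kappa^s/(s\sin\pi s)$. Summing
over $\kappa$, with Tonelli's theorem for real $s$, gives the factorization of
\cite[Lemma 3.8]{FT}:
\begin{equation}\label{factor}
L^*(s)=\Bigl(\frac{s\sin\pi s}{\pi}\Bigr)^{d-1}\prod_{j=1}^d\ell_j^*(s),
\qquad-1<\Re s<-1/p_1 .
\end{equation}
By Lemma~\ref{L:cont}, $L^*$ continues to $\Re s>-1$. Its poles lie among the
points $-1/p_j$ and $0$. The pole at $0$ has order at most two, and is absent if
every $\beta_j$ is $0$. Define $\Lh(x)$ to be minus the sum of the residues of
$L^*(s)x^{-s}$, and put $R:=L-\Lh$. Then $\Lh$ is a finite linear combination of
the functions $x^{1/p_j}(\log x)^k$, $\log x$, and $1$. For $X_\mm$ it is the
function of Theorem~\ref{T:FT}.

Let $\xi:=1/p_1$, and let $t$ be the number of indices $j$ with $m_j=m_1$. The pole
at $-\xi$ shows that, as $x\to\infty$ in the slit plane,
\begin{equation}\label{lead}
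\Lh(x)=(1+o(1))\,c\,x^\xi(\log|x|)^{t-1},\qquad
c:=\frac{\xi^{d-1}(\sin\pi\xi)^{d-1-t}}{\pi^{d-1}(t-1)!}
\prod_{j>t}\ell_j^*(-\xi)>0 .
\end{equation}

\begin{lemma}\label{L:RT}
Throughout the slit plane, $R(x)=\Tc[r_1,\dots,r_d](x)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:cont} and \eqref{factor}, $L^*(s)=O(e^{-\phi|\Im s|})$ for every
$\phi<\pi$, uniformly in closed vertical strips of $\Re s>-1$. So the inversion
formula $L(x)=\frac1{2\pi i}\int_{(\sigma)}L^*(s)x^{-s}ds$, with
$-1<\sigma<-\xi$, extends from positive $x$ to the slit plane. Moving the line to
$\Re s=1$ picks up $\Lh(x)$. On the new line $\ell_j^*=r_j^*$.
\end{proof}

\subsection{Main theorem: complete expansion of the remainder}

One more lemma is needed to identify the largest terms. Put
$\vartheta:=\pi/2-\pi/q$. Let $\bmu_+$ be the vector whose $j$th component is
$\exp\{i(\pi/2-\pi/p_j)\}$, which is the number $\rho_m$ for $m=m_j$. Let $\bmu_-$
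be its conjugate. Then
\begin{equation}\label{principal}
e^{\pm i\pi(d-1)/q}\,\bmu_\pm^\ww=e^{\pm i\vartheta}.
\end{equation}

\begin{lemma}\label{L:min}
Let $|\phi|<\pi$, $|n|\le d-1$, and $\mu_j\in\Mc_{m_j}$ for each $j$. Then
\[
\Re\bigl(e^{i(\phi+\pi n)/q}\bmu^\ww\bigr)\ge\sin\frac{\pi-|\phi|}{q}.
\]
The inequality is strict unless $(n,\bmu)$ is $(d-1,\bmu_+)$ or $(1-d,\bmu_-)$.
\end{lemma}

\begin{proof}
We distribute the angle $\chi:=\phi+\pi n$ among the $d$ factors. Put
\[
\chi^*:=|\phi|+(d-1)\pi,\qquad\phi_j^*:=\pi-w_j(\pi-|\phi|),\qquad
\phi_j:=(\chi/\chi^*)\,\phi_j^* .
\]
Then $0<\phi_j^*<\pi$ and $\sum_j\phi_j^*=\chi^*\ge|\chi|$. Hence
$|\phi_j|\le\phi_j^*$ and $\sum_j\phi_j=\chi$. The numbers
$\zeta_j:=\mu_je^{i\phi_j/p_j}$ satisfy
$\prod_j\zeta_j^{w_j}=e^{i\chi/q}\bmu^\ww$, and by \eqref{Mineq}
\begin{equation}\label{chain}
\Re\zeta_j\ge\sin\frac{\pi-|\phi_j|}{p_j}\ge\sin\frac{\pi-\phi_j^*}{p_j}
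=\sin\frac{\pi-|\phi|}{q}.
\end{equation}
Since $\log\cos$ is concave on $(-\pi/2,\pi/2)$ and $\sum_jw_j=1$, we have
$\Re\prod_j\zeta_j^{w_j}\ge\prod_j(\Re\zeta_j)^{w_j}$. This proves the inequality.

Equality requires equality throughout \eqref{chain} for every $j$. The second
step of \eqref{chain} then gives $|\chi|=\chi^*$. So $n=\pm(d-1)$, and every
$\phi_j$ is nonzero and has the sign of $n$. The equality case of \eqref{Mineq}
now gives $\bmu=\bmu_\pm$.
\end{proof}

Define the finite sum
\begin{equation}\label{RM}
R_M(x):=\sum_{\bmu}b_1(\mu_1)\cdots b_d(\mu_d)\,\Psi(\tau\bmu^\ww),
\end{equation}
taken over all $\bmu$ with $\mu_j\in\Mc_{m_j}$ and $|\mu_j|\le M$ for each $j$.
We can now state our main result.

\begin{theorem}\label{T:main}
Consider any $\mm$-integrated Brownian sheet with $d\ge2$ or, more generally, any
product of $d\ge2$ admissible sequences. Fix $0<\phi_0<\pi$, and let $x\to\infty$
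with $|\arg x|\le\phi_0$.

\smallskip\noindent
{\rm(a)} For every $\Lambda>0$ and all sufficiently large $M$,
\[
L(x)=\Lh(x)+R_M(x)+O\bigl(e^{-\Lambda|\tau|}\bigr).
\]
{\rm(b)} There is a $\delta>0$ such that
\begin{multline*}
L(x)=\Lh(x)+\varsigma\Bigl(\frac{i}{2\pi}\Bigr)^{d-1}\Phi(\tau e^{i\vartheta})
+\varsigma\Bigl(\frac{-i}{2\pi}\Bigr)^{d-1}\Phi(\tau e^{-i\vartheta})\\
+O\Bigl(\exp\Bigl\{-|\tau|\Bigl[\delta+\sin\frac{\pi-|\arg x|}{q}\Bigr]\Bigr\}\Bigr).
\end{multline*}
\end{theorem}

\begin{proof}
(a) Choose $\phi_1<\pi$ with $d\phi_1>(d-1)\pi+\phi_0$, and put
$g:=\frac12\sin((\pi-\phi_1)/p_d)$. In Lemma~\ref{L:RT} write
$r_j=r_j^M+(r_j-r_j^M)$, and expand by multilinearity into $2^d$ terms. By
Lemma~\ref{L:kernel}, the term $\Tc[r_1^M,\dots,r_d^M]$ equals $R_M$. By
Lemma~\ref{L:rates}, in each other term all the arguments have rate $g$ and at
least one has rate $gM$. Since $w_1=\min_jw_j$, Lemma~\ref{L:product} bounds such
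a term by $O(|\tau|^{d-1}\exp\{-gM^{w_1}|\tau|\})$. It suffices to take $M\ge1$
with $gM^{w_1}>\Lambda$.

(b) Apply (a) with $\Lambda=2$, and let $\phi=\arg x$. By \eqref{Psidef}, $R_M$ is
a finite linear combination of terms
\[
\Phi\bigl(|\tau|e^{i(\phi+\pi n)/q}\bmu^\ww\bigr),\qquad n=2k-d+1 .
\]
Their arguments stay in a fixed closed subsector of the right half-plane. By
\eqref{principal} and $b_j(\rho_0)=b_j(\rho_{m_j})=\varsigma_j$, the pairs
$(n,\bmu)=(d-1,\bmu_+)$ and $(1-d,\bmu_-)$ give the two displayed terms. For each
of the finitely many other pairs, the inequality in Lemma~\ref{L:min} is strict on
the compact interval $|\phi|\le\phi_0$. So it holds there with a margin $2\delta$,
for some $\delta\in(0,1)$ common to all these pairs. By \eqref{Phiasy} the
corresponding terms are absorbed in the error.
\end{proof}

\begin{corollary}\label{C:sharp}
For real $x\to\infty$ we have
$R(x)=\varsigma\,\Ec(x)[\cos\Theta(x)+O(1/\tau)]$, with $\Ec$ and $\Theta$ as in
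\eqref{ETheta}. In particular, $R$ changes sign infinitely often, and
\[
\limsup_{x\to\infty}\frac{\log|R(x)|}{x^{1/q}}
=-\frac{2q\sin(\pi/q)}{p_1^{w_1}\cdots p_d^{w_d}}.
\]
\end{corollary}

\begin{proof}
For real $x$ the two terms in Theorem~\ref{T:main}(b) are conjugate. Insert
\eqref{Phiasy}, noting that $e^{i\vartheta}=\sin(\pi/q)+i\cos(\pi/q)$ and that
$i^{d-1}e^{i(d-1)\vartheta/2}$ has argument $(d-1)(3\pi/4-\pi/(2q))$.
\end{proof}

This proves \eqref{headline} and answers the question raised in
\cite[Remark 3.11]{FT}.

\subsection{Expansion of the remainder: examples}

\begin{example}[$\mm=(0,1)$]
Here $q=6$ and $\tau=3\cdot2^{1/3}x^{1/6}$, so
\[
R(x)=\frac23\sqrt{\frac\tau\pi}\;e^{-\tau/2}
\Bigl[\cos\Bigl(\frac{\sqrt3}{2}\tau-\frac{2\pi}3\Bigr)+O(1/\tau)\Bigr].
\]
The bound announced in \cite{FT} for this case is $\exp\{-cx^{1/8}\}$.
\end{example}

\begin{example}[Brownian sheet]\label{E:sheet}
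We make no claim that $R_M$ converges as $M\to\infty$ in general, but for
$\mm=\mathbf 0$ it does. In that case $\Delta(z)=1+e^{-2z}$, so
$b(n)=(-1)^{n-1}/n$ for integers $n\ge1$, and
$r^*(s)=2\Gamma(2s)\sum_nb(n)(2n)^{-2s}$. The series converges absolutely on
$\Re s=1$. We may therefore integrate termwise in Lemma~\ref{L:RT}, which gives
the identity
\[
L(x)=\Lh(x)+\sum_\nn\frac{(-1)^{n_1+\dots+n_d-d}}{n_1\cdots n_d}\,
\Psi\bigl(2d\,(n_1\cdots n_d)^{1/d}x^{1/(2d)}\bigr)
\]
in the whole slit plane. For $d=2$, \eqref{PhiMB} gives
$\Phi(\zeta)=\zeta K_1(\zeta)$, and hence $\Psi(\zeta)=\zeta\kei'(\zeta)/\pi$.
Here $K_1$ is the modified Bessel function and $\kei$ is Kelvin's function. The
identity is then a relative of Koshliakov's formula for the divisor function (see
\cite{BDGZ}).
\end{example}

\section{Small deviation estimates}\label{S:small}

\subsection{The saddle point}

Laplace inversion gives
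\begin{equation}\label{brom}
\PP(V^2\le\eps)=\frac1{2\pi i}\int_{(\sigma)}
\exp\bigl\{\tfrac12[\eps x-L(x)]\bigr\}\frac{dx}{x},\qquad\sigma>0 .
\end{equation}
Let $\Fh(\eps)$ be the same integral with $\Lh$ in place of $L$, and let
$F_M(\eps)$ be the one with $\Lh+R_M$. By \eqref{lead}, $\Re\Lh(x)$ exceeds a
positive multiple of $|x|^\xi$ for large $x$ in the right half-plane, where $R$
and $R_M$ tend to $0$. So all three integrals converge absolutely and do not
depend on $\sigma$.

The explicit form of $\Lh$ shows that \eqref{lead} can be differentiated. For
small $\eps$ there is thus a unique large solution $y\equiv y(\eps)$ of
$\Lh'(y)=\eps$. It is continuous in $\eps$ and has exact order
$[\eps^{-1}|\log\eps|^{t-1}]^{1/(1-\xi)}$; finer expansions are the subject of
\cite[Section 4]{FT}. Put
\[
Q:=\tfrac12[\Lh(y)-\eps y],\qquad H:=-\tfrac12y^2\Lh''(y),\qquad
\lambda_k:=\frac{y^k\Lh^{(k)}(y)}{2H}.
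\]
Then $H=(1+o(1))\frac12\xi(1-\xi)\Lh(y)\to\infty$ as $\eps\to0+$. Taking
$\sigma=y$ and $x=y(1+iv)$, we obtain
\begin{equation}\label{Fpsi}
\Fh(\eps)=\frac{e^{-Q}}{2\pi}\int_{-\infty}^\infty\frac{e^{\psi(v)}}{1+iv}\,dv,
\qquad\psi(v):=-\tfrac12\bigl[\Lh(y(1+iv))-\Lh(y)-i\eps yv\bigr].
\end{equation}

\begin{lemma}\label{L:tail}
Let $v=\tan\phi$ with $|\phi|<\pi/2$. For small $\eps$,
\[
\Bigl|\frac{e^{\psi(v)}}{1+iv}\Bigr|\frac{dv}{d\phi}\le2(\cos\phi)^{H-2}
\le2e^{-(H-2)\phi^2/2}.
\]
\end{lemma}

\begin{proof}
Let $\theta_\nn:=y/(y+\kappa_\nn)\in(0,1)$. By concavity of the logarithm,
\[
\Re L(y(1+iv))-L(y)=\frac12\sum_\nn\log(1+v^2\theta_\nn^2)
\ge\frac12\log(1+v^2)\sum_\nn\theta_\nn^2 .
\]
By Theorem~\ref{T:main}, $R(x)\to0$ uniformly for $\Re x\ge y/2$. Cauchy's
estimate then gives $y^2R''(y)\to0$, so that
$\sum_\nn\theta_\nn^2=-y^2L''(y)=2H+o(1)$. Replacing $L$ by $\Lh$ changes the left
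side of the display by $o(1)$, uniformly in $v$. Hence
$|e^{\psi(v)}|\le2(1+v^2)^{-(H-1)/2}$, and the lemma follows because
$1+v^2=\sec^2\phi$ and $\cos\phi\le e^{-\phi^2/2}$.
\end{proof}

\subsection{Corrections of every algebraic order}

The first term of the next expansion is Sytaja's approximation, which Rozovsky
\cite{R3} showed to have relative error $O(1/H)$. Higher terms were left for
future work in \cite{FT}. They follow from the classical saddle-point method
(cf.\ Daniels \cite{Daniels}).

Define polynomials $B_n$ by
\begin{equation}\label{Bdef}
\frac1{1+\eta U}\exp\Bigl\{-\sum_{k\ge3}\frac{\lambda_k}{k!}\eta^{k-2}U^k\Bigr\}
=\sum_{n\ge0}B_n(U)\,\eta^n,
\end{equation}
and let $A_k:=\EE\,B_{2k}(iZ)$ with $Z$ standard normal. Thus $A_0=1$ and
$A_1=-1+\frac12\lambda_3-\frac18\lambda_4-\frac5{24}\lambda_3^2$.

\begin{theorem}\label{T:powers}
Each $A_k$ is bounded as $\eps\to0+$, and for every $n\ge1$
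\[
\Fh(\eps)=\frac{e^{-Q}}{\sqrt{2\pi H}}
\Bigl[\,\sum_{k=0}^{n-1}A_kH^{-k}+O(H^{-n})\Bigr].
\]
\end{theorem}

\begin{proof}
By \eqref{lead} and Cauchy's estimate, $|\lambda_k|/k!\le K2^k$ uniformly in $k$
and in small $\eps$. This bounds each $A_k$. For $|v|<\frac12$ we have
$\psi(v)=-H\sum_{k\ge2}\lambda_k(iv)^k/k!$, with $\lambda_2=-1$.

Put $v=u/\sqrt H$ in \eqref{Fpsi}. By Lemma~\ref{L:tail}, the range $|u|>\log H$
contributes to the integral less than any power of $1/H$. On the range
$|u|\le\log H$, the integrand is $e^{-u^2/2}$ times the left side of \eqref{Bdef}
at $U=iu$, $\eta=H^{-1/2}$. As a function of complex $\eta$, that left side is
analytic and uniformly bounded for $|\eta|\le\frac14(1+|u|)^{-3}$. So truncating
the series before $\eta^{2n}$ causes an error $O(H^{-n}(1+|u|)^{6n})$. Now
integrate against $e^{-u^2/2}$ and extend the range to the whole line. The odd
terms vanish, because $B_k$ has the parity of $k$.
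\end{proof}

\subsection{Exponentially small corrections}

\begin{theorem}\label{T:smallball}
In the setting of Theorem~\ref{T:main}, let $\eps\to0+$ and $y=y(\eps)$. Then
\begin{equation}\label{sharpP}
\PP(V^2\le\eps)=\Fh(\eps)\Bigl\{1-\frac\varsigma2\,\Ec(y)
\bigl[\cos\Theta(y)+o(1)\bigr]\Bigr\}.
\end{equation}
In particular, the expansion of Theorem~\ref{T:powers} holds for
$\PP(V^2\le\eps)$, and $\PP(V^2\le\eps)-\Fh(\eps)$ changes sign infinitely often.
Moreover, for every $\Lambda>0$ and all sufficiently large $M$,
\begin{equation}\label{allP}
\PP(V^2\le\eps)=F_M(\eps)\bigl[1+O(e^{-\Lambda\tau(y)})\bigr].
\end{equation}
\end{theorem}

\begin{proof}
Write $\tau_0:=\tau(y)$. The key point is that
\begin{equation}\label{key}
\tau_0^2/H\to0 .
\end{equation}
Indeed, this ratio has order $y^{2/q-1/p_1}(\log y)^{1-t}$. We have $q\ge2p_1$,
and equality holds only when $d=t=2$, in which case the logarithm supplies the
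decay.

With $x=y(1+iv)$, \eqref{brom} and \eqref{Fpsi} give
\begin{equation}\label{diff}
\PP(V^2\le\eps)-\bigl[1-\tfrac12R(y)\bigr]\Fh(\eps)
=\frac{e^{-Q}}{2\pi}\int_{-\infty}^\infty\frac{e^{\psi(v)}}{1+iv}\,\Omega(x)\,dv,
\end{equation}
where $\Omega(x):=e^{-R(x)/2}-1+\frac12R(y)$. Substitute $v=\tan\phi$ and
$\phi=u/\sqrt H$. Then $\arg x=\phi$ and
$|\tau(x)|=\tau_0(\cos\phi)^{-1/q}\ge\tau_0$. Theorem~\ref{T:main}(b) and
\eqref{Phiasy} give
\[
|R(x)|\le K|\tau(x)|^{(d-1)/2}\exp\Bigl\{-|\tau(x)|\sin\frac{\pi-|\phi|}{q}\Bigr\}
\le K\,\Ec(y)\,\frac{e^{\tau_0|\phi|}}{\cos\phi}.
\]
Since $R(x)$ is uniformly small, the last bound holds for $|\Omega(x)|$ too.
Combine it with Lemma~\ref{L:tail} and \eqref{key}. For small $\eps$, the integrand
in \eqref{diff}, taken with respect to $du$, is then at most
$K\Ec(y)H^{-1/2}e^{-u^2/4+|u|}$ in modulus.

For fixed $u$ we have $\tau(x)-\tau_0=O(\tau_0/\sqrt H)\to0$. By \eqref{Phiasy},
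each of the two $\Phi$-terms in Theorem~\ref{T:main}(b) therefore changes by a
factor $1+o(1)$ on passing from $y$ to $x$. The error term there is $o(\Ec(y))$ at
both points. Hence $R(x)-R(y)=o(\Ec(y))$, and so $\Omega(x)=o(\Ec(y))$. By
dominated convergence, \eqref{diff} is $o(\Ec(y)H^{-1/2}e^{-Q})$. By
Theorem~\ref{T:powers} this is $o(\Ec(y)\Fh(\eps))$, and Corollary~\ref{C:sharp}
now gives \eqref{sharpP}.

The two consequences follow because $\Ec(y)$ is smaller than every power of $1/H$
and $\Theta(y)$ tends continuously to infinity.

Finally, Theorem~\ref{T:main}(a) gives
$e^{-R(x)/2}-e^{-R_M(x)/2}=O(e^{-\Lambda\tau_0})$ uniformly on $\Re x=y$. By
Lemma~\ref{L:tail}, it follows that
$\PP(V^2\le\eps)-F_M(\eps)=O(e^{-\Lambda\tau_0}H^{-1/2}e^{-Q})$. Since
$\PP(V^2\le\eps)$ has exact order $H^{-1/2}e^{-Q}$, this proves \eqref{allP}.
\end{proof}

\begin{example}[distinct $m_j$]
For $X_\mm$ with $m_1<\dots<m_d$, the residues of \eqref{factor} give
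\[
\Lh(x)=\sum_{j=1}^dc_jx^{1/p_j},\qquad
c_j=\frac{[\sin(\pi/p_j)]^{d-2}}{(\pi p_j)^{d-1}}\prod_{k\ne j}\ell_k^*(-1/p_j).
\]
By \eqref{lead} we may bend the contour for $\Fh$ onto the rays
$\arg x=\pm3\pi/4$, joined by an arc to the right of $0$. On this contour
$\exp\{\frac12\eps\Re x+\frac12\sum_j|c_j||x|^{1/p_j}\}$ is integrable. So we may
expand $e^{-\Lh/2}$ and integrate termwise by Hankel's formula:
\[
\Fh(\eps)=\sum_{k_1,\dots,k_d\ge0}\frac{1}{\Gamma\bigl(1-\sum_jk_j/p_j\bigr)}
\prod_{j=1}^d\frac1{k_j!}
\Bigl[-\frac{c_j}2\Bigl(\frac2\eps\Bigr)^{1/p_j}\Bigr]^{k_j}.
\]
This convergent series involves no reversion. By \eqref{sharpP}, it gives the
small-ball probability with relative error $O(\Ec(y))$, and that order is attained
along a sequence $\eps\to0+$.
\end{example}

\begin{example}[sheet, pillow, and Kiefer field]
Let $d=2$, and let each marginal be Brownian motion or the Brownian bridge
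(Remark~\ref{R:other}). Then $q=4$ and $\tau(y)=4y^{1/4}$. In \eqref{lead} we have
$c=1/(2\pi)$, so $\sqrt y=(1+o(1))|\log\eps|/(2\pi\eps)$. Formula \eqref{sharpP}
reads
\[
\frac{\PP(V^2\le\eps)}{\Fh(\eps)}=1-\frac{\varsigma\,y^{1/8}}{\sqrt{2\pi}}\,
e^{-2\sqrt2\,y^{1/4}}\Bigl[\cos\Bigl(2\sqrt2\,y^{1/4}-\frac{5\pi}8\Bigr)+o(1)\Bigr],
\]
with $\varsigma=1$ for the sheet and the pillow and $\varsigma=-1$ for the Kiefer
field. The amplitude of the correction is
$\exp\{-(2+o(1))\sqrt{|\log\eps|/(\pi\eps)}\}$. The approximation of
\cite[(3.16)]{R1} for these fields has relative error $O(\eps/|\log\eps|)$.
\end{example}

\end{document}
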